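\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The two Bohr radii of a complex ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Bohr radius and Aizenberg's second Bohr radius of the domain $\{|z_1|^{p_1}+\ldots+|z_n|^{p_n}<1\}$. For all $n$ and all positive exponents, each radius agrees up to absolute constants with the root of an explicit equation. The ratio tends to~$1$ for the first radius whenever that radius tends to~$0$, and for the second as $n\to\infty$ if the exponents stay sufficiently far above~$1$. This solves a problem of Boas. For the Euclidean ball the second radius is asymptotic to $\frac{\sqrt e}{2}\frac{\log n}{n}$.
\end{abstract}

\section{Preliminaries}

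The subject begins with the following theorem \cite{B}.

\begin{teo}[Bohr]
If $|\sum c_kz^k|\le1$ in the unit disk, then $\sum|c_kz^k|\le1$ for $|z|\le1/3$, and no larger radius works.
\end{teo}

Let $\Omega\subset\C^n$ be a bounded complete Reinhardt domain, and put $d_\alpha=\sup_\Omega|z^\alpha|$. The \emph{Bohr radius} $K(\Omega)$ and the \emph{second Bohr radius} $B(\Omega)$, introduced in \cite{BK} and \cite{A}, are the largest numbers $r$ for which every $f=\sum c_\alpha z^\alpha$ bounded in $\Omega$ satisfies, respectively,
\[
\sup_{z\in r\Omega}\sum_\alpha|c_\alpha z^\alpha|\le\sup_\Omega|f|,
\qquad
\sum_\alpha|c_\alpha|d_\alpha r^{|\alpha|}\le\sup_\Omega|f|. \tag{1}
\]
Clearly $B\le K\le1/3$. Write $D_p^n$ for the unit ball of $\ell_p^n$.

\begin{teo}[Aizenberg \cite{A}, Boas \cite{Bo}]
For every $\Omega$ one has $B(\Omega)\ge1-(2/3)^{1/n}\ge1/(3n)$. For $n>1$ and $1\le p\le\infty$, with $a=\frac12+\frac1{\max(p,2)}$,
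\[
\tfrac13\,n^{-a}\le B(D_p^n)<4(\log n/n)^a .
\]
\end{teo}

\begin{teo}[\cite{DFOOS}, \cite{DF}, \cite{BPS}]
For $1\le p\le\infty$ the radius $K(D_p^n)$ has the order $(\log n/n)^{1-1/\min(p,2)}$. For the polydisk, $K(D_\infty^n)\sim\sqrt{\log n/n}$.
\end{teo}

Further estimates for the two radii are in \cite{DGM}, \cite{Ba2} and \cite{Das}, mixed radii are treated in \cite{GMM}, and \cite{PT} gives a remainder term for the polydisk. The sharp results concern domains that are symmetric in the variables. Boas \cite[final section, Problem 3]{Bo} asked for the Bohr radius of the \emph{complex ellipsoid}
\[
D=\{z\in\C^n:\ |z_1|^{p_1}+\ldots+|z_n|^{p_n}<1\},\qquad 0<p_1\le\ldots\le p_n<\infty .
\]
We answer this question for both radii.

Three classical facts will be used.
\begin{itemize}
\item[(W)] (Wiener's inequality on complex lines; see \cite{Bo}.) If $|f|\le1$ in $D$, then each homogeneous part of $f$ of positive degree is bounded in $D$ by $1-|c_0|^2$.
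\item[(BH)] (\cite{BH}.) The $\ell_{2k/(k+1)}$ norm of the coefficients of a homogeneous polynomial of degree $k$ is at most $C_k$ times its supremum in the polydisk. The constant does not depend on $n$.
\item[(H)] (\cite{We}, \cite{Ba1}.) If $H$ is homogeneous of degree $m$ and $1\le a\le2$, then $\|H\|_{L^2}\le(2/a)^{m/2}\|H\|_{L^a}$ on the torus.
\end{itemize}

\section{Main Results}

Write $p'=p/(p-1)$, and put
\[
\gamma(p)=\inf_{u>0}\Big(\frac{2u^p}{p\log(1+u^2)}\Big)^{1/p}\quad(1\le p\le2),
\qquad \gamma(p)=1\quad(p>2). \tag{2}
\]
Since $(1+u^2)^{p/2}\le1+u^p$ for $p\le2$, we have $1\le\gamma<3$ and $\gamma(2)=1$. Let $\gamma_j=\gamma(p_j)$ and $q_j=\max(2,p_j')$. Define $\rho\in(0,1]$ by the equation
\[
I(\rho)=\log\frac1\rho,\qquad\text{where}\quad I(r)=\sum_{j:\,p_j>1}\frac{(\gamma_jr)^{q_j}}{q_j}. \tag{3}
\]

\begin{teo}
There are absolute constants $c,C>0$ such that $c\rho\le K(D)\le C\rho$ for every complex ellipsoid. Moreover,
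\[
K(D)/\rho\to1\quad\text{as }\rho\to0,
\]
uniformly in $n$ and in the exponents.
\end{teo}

For the second radius we attach three numbers to each exponent:
\[
\begin{array}{c|ccc}
 & s_j & g_j & \lambda_j\\ \hline
p_j\le1 & 1&0&1\\
1<p_j\le2 & 1& 1-1/p_j & \gamma_je^{-1/p_j}\\
p_j>2 & 2p_j/(p_j+2) & p_j/(p_j+2) & (\frac12+\frac1{p_j})e^{-2/(p_j+2)}
\end{array}
\]
The sequence $g_j$ is nondecreasing, and $1/4\le\lambda_j\le3$. Let $\sigma$ be the largest $r\le1$ such that
\[
J_l(r):=\sum_{j\le l}\lambda_jr^{s_j}\le1+g_l\log\frac1r\qquad(l=1,\ldots,n). \tag{4}
\]

\begin{teo}
There are absolute constants $c,C>0$ such that $c\sigma\le B(D)\le C\sigma$ for every complex ellipsoid. Moreover,
\[
B(D)/\sigma\to1\quad\text{as } n\to\infty \text{ and } (p_1-1)\frac{\log n}{\log\log n}\to\infty .
\]
\end{teo}

For equal exponents, (3) and (4) can be solved asymptotically. This gives the exact order and the leading constant in Theorem 2 for $1<p<\infty$.

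\paragraph{Corollary.} For fixed $p$ and $n\to\infty$,
\[
B(D_p^n)\sim
\begin{cases}
\dfrac{(p-1)e^{1/p}}{p\,\gamma(p)}\cdot\dfrac{\log n}{n}, & 1<p\le2,\\[3mm]
e^{1/p}\Big(\dfrac{p}{p+2}\cdot\dfrac{\log n}{n}\Big)^{\frac12+\frac1p}, & 2\le p<\infty .
\end{cases}
\]
In particular $B(D_2^n)\sim\frac{\sqrt e}2\frac{\log n}n$. In the same way $K(D_p^n)\sim\gamma(p)^{-1}(\log n/n)^{1-1/\min(p,2)}$ for $1<p<\infty$. For $p\ge2$ this last formula is essentially contained in \cite{BPS}.

\paragraph{Remark 1.} Variable exponents produce new rates. If $p_j'=2+j/n$, then $I(\rho)\sim n\rho^2/(2\log(1/\rho))$, and hence $K(D)\sim\log n/\sqrt{2n}$. Theorem 5 also describes the passage to the hypercone $D_1^n$: uniformly in $1\le p\le2$, the radius $B(D_p^n)$ has the order $(1+(p-1)\log n)/n$.

\section{Proofs}

The letter $C$ denotes absolute constants, and subscripts show any other dependence. We always take $0<\ep\le1/20$. Put
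\[
W(z)=\sum_j|z_j|^{p_j},\qquad \Psi(\zeta)=\sum_j\frac{|\zeta_j|^{p_j}}{p_j},\qquad
\langle\alpha\rangle=\sum_j\frac{\alpha_j}{p_j}.
\]

By (W) and the inequality $t+(1-t^2)/2\le1$, lower bounds reduce to homogeneous polynomials. Suppose the left side of an inequality in (1) is at most $b_m$ for every homogeneous polynomial of degree $m$ bounded by $1$, and that $\sum_{m\ge1}b_m\le1/2$. Then that inequality holds for all $f$.

The first lemma replaces boundedness in $D$ by a growth condition that is a product over the variables.

\begin{lem}
Let $P=\sum c_\alpha z^\alpha$ be homogeneous of degree $m\ge1$, with $|P|\le1$ in $D$. There are homogeneous polynomials $Q_S=\sum a_{S,\alpha}\zeta^\alpha$ of degree $m$, $S=1,2,\ldots$, such that $|Q_S|\le e^\Psi$ in $\C^n$ and $a_{S,\alpha}=0$ unless $S-2<\langle\alpha\rangle<S$. For $x\in\overline D$ with nonnegative coordinates, put $y_{S,j}=(p_jS)^{1/p_j}x_j$. Then
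\[
|c_\alpha|x^\alpha\le e^2\sum_S|a_{S,\alpha}|\,y_S^\alpha e^{-\Psi(y_S)},\qquad
|c_\alpha|d_\alpha\le e^2\sum_S|a_{S,\alpha}|\prod_j\Big(\frac{\alpha_j}e\Big)^{\alpha_j/p_j}. \tag{5}
\]
\end{lem}

\paragraph{Proof.} Let $P_S$ have the coefficients $c_\alpha(1-|\langle\alpha\rangle-S+1|)_+$. The moduli of these coefficients add up over $S$ to $|c_\alpha|$. The polynomial $P_S$ is the average of $e^{-i(S-1)t}P((e^{it/p_j}z_j)_j)$ against the Fej\'er kernel of the line, so $|P_S|\le1$ in $\overline D$.

Let $W(u)=1$. The exponential sum $h(\tau)=P_S((e^{\tau/p_j}u_j)_j)$ has positive exponents lying in $(S-2,S)$, and it is bounded by $1$ on the imaginary axis. By the Phragm\'en--Lindel\"of principle, $|P_S|\le W^S$ where $W\ge1$, and $|P_S|\le W^{(S-2)_+}$ where $W\le1$. Since $W\le e^{W-1}$, we get $|P_S|\le e^{2-S}e^{SW}$ everywhere.

Put $Q_S(\zeta)=e^{S-2}P_S(((p_jS)^{-1/p_j}\zeta_j)_j)$. Then $|Q_S|\le e^\Psi$. The first inequality in (5) follows from $\Psi(y_S)\le S$. The second follows by maximizing $y^\alpha e^{-\Psi(y)}$ over all $y\ge0$. \hfill$\square$

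\medskip
Next we choose a torus at random. For $H=\sum h_\beta\zeta^\beta$ and $R\in[0,\infty)^n$, let $\|H\|_R=(\sum|h_\beta|^2R^{2\beta})^{1/2}$. This is the $L^2$ norm of $H$ on the torus $|\zeta_j|=R_j$.

A \emph{weight} is a nonnegative sequence $\omega_j$ with $\omega_j(0)=1$, and we write $\omega(\beta)=\prod\omega_j(\beta_j)$. Given $0<\pi_j\le1$ and $v_j>0$, take independent radii $R_j$, equal to $v_j$ with probability $\pi_j$ and to $0$ otherwise. Put $U=\prod U_j$, where $U_j=1$ if $R_j=0$, and
\[
U_j=\Big(1+\sum_{i\ge1}\frac{\omega_j(i)^2}{\pi_j^2v_j^{2i}}\Big)^{1/2}\quad\text{if }R_j=v_j .
\]
The \emph{price} of the $j$-th variable is $\E[U_je^{R_j^{p_j}/p_j}]$. Thus $\E[Ue^{\Psi(R)}]$ is the product of the prices. The choice $\pi_j=1$ is called the \emph{fixed radius} $v_j$. For the weight $(1,0,0,\ldots)$ we take $R_j=0$, at price $1$.

\begin{lem}
(a) For every polynomial $H$, \ $\sum|h_\beta|\omega(\beta)\le\E[U\|H\|_R]$.

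(b) There is $w_\ep>0$ with the following property. Let $1\le p_j\le2$, let $0<\omega_j(1)=w\le w_\ep$, and let $\omega_j(i)\le(2w)^i$ for all $i$. Then $\pi_j$ and $v_j$ can be chosen so that the price is at most $\exp((1+\ep)\gamma_jw)$.
\end{lem}

\paragraph{Proof.} (a) We have
\[
\omega(\beta)=\E\Big[R^\beta\prod_{j:\,\beta_j>0}\frac{\omega_j(\beta_j)}{\pi_jv_j^{\beta_j}}\Big].
\]
Multiply by $|h_\beta|$, sum, and apply the Cauchy--Schwarz inequality under the expectation.

(b) Drop the index $j$. For $u>0$ define $v$ by $e^{2v^p/p}=1+u^2$. Then (2) says that $\gamma=\inf u/v$.

We can choose $u$ with $u/v\le(1+\ep/2)\gamma$ in a compact subset of $(0,\infty)$ that depends only on $\ep$. Indeed, $\log(1+u^2)/u^p$ equals $\log2$ at $u=1$, and it tends to $0$ uniformly in $p$ as $u\to\infty$. For $u<u_0<1$ it is at most $u_0^{2-p}$, hence at most $(1-u_0^2)^{-1}$ times its value at $u_0$.

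Take $\pi=w/(uv)$, which is at most $1$ for small $w$. The sum in the definition of $U_j$ is at most $u^2(1+C_\ep w^2)$. So the price is at most
\[
1-\pi+\pi\big(1+u^2(1+C_\ep w^2)\big)=1+\frac uv\,w\,(1+C_\ep w^2). \qquad\square
\]

Lemma 2 alone gives a bound of Cauchy--Schwarz type. The right sides of (3) and (4) come from treating a few variables of each monomial separately, as in the next lemma. Part (b) is the device of \cite{BPS} and \cite{BDFMS}.

\begin{lem}
Let all $p_j\ge1$, and let $Q$ be homogeneous of degree $m\ge1$ with $|Q|\le e^\Psi$.

(a) If $\eta_j\ge0$, $\eta_j=0$ for $p_j>2$, and $W(\eta)\le1$, then
\[
\sum_j\eta_j\|\partial_jQ\|_R\le2e^2m\,e^{\Psi(R)} .
\]

(b) Let $1\le k\le m$. For $j$ in a set $V$, let $R_j>0$, $w_j\ge0$ and $\tau_j=(w_j/R_j)^2$. Then
\[
\sum_{\substack{|\beta|=k\\ \operatorname{supp}\beta\subset V}}w^\beta\Big\|\frac{\partial^\beta Q}{\beta!}\Big\|_R
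\le C_km^ke^{\frac{m-k}{2k}}\big(\max_V\tau_j\big)^{\frac12}\Big(\sum_V\tau_j\Big)^{\frac{k-1}2}e^{\Psi(R)} .
\]
\end{lem}

\paragraph{Proof.} (a) Let $|\zeta_j|=R_j$ and $W(\xi)\le1$. Since $|\zeta_j+\xi_j/m|\le(1+1/m)\max(R_j,|\xi_j|)$, homogeneity gives $|Q(\zeta+\xi/m)|\le e^2e^{\Psi(R)}$. By Cauchy's inequality, $\sum|\xi_j\partial_jQ(\zeta)|\le e^2me^{\Psi(R)}$.

For arbitrary $\xi$, apply this to $\xi/(1+W(\xi))$ to get
\[
\sum_j|\xi_j\partial_jQ(\zeta)|\le e^2me^{\Psi(R)}(1+W(\xi)).
\]
Take $\xi_j=\eta_j|\partial_jQ(\zeta)|/\|\partial_jQ\|_R$, with $0/0=0$, and integrate over the torus. The mean of $W(\xi)$ is at most $W(\eta)$, because only exponents $p_j\le2$ occur.

(b) The polynomial $G(\zeta)=Q(R_1\zeta_1,\ldots,R_n\zeta_n)$ is bounded by $e^{\Psi(R)}$ in the polydisk. For $\zeta$ on the unit torus, $\xi\mapsto G(\zeta+\xi/m)$ is bounded there by $e\cdot e^{\Psi(R)}$. Apply (BH) to its part of degree $k$. With $a=2k/(k+1)$ this gives
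\[
\sum_{|\beta|=k}|\partial^\beta G(\zeta)/\beta!|^a\le(C_km^ke^{\Psi(R)})^a .
\]
Integrate in $\zeta$ and use (H), noting that $2/a=1+1/k$. It follows that the numbers $R^\beta\|\partial^\beta Q/\beta!\|_R$ have $\ell_a$ norm at most $C_km^ke^{(m-k)/2k}e^{\Psi(R)}$. The numbers $w^\beta/R^\beta$ have $\ell_{a'}$ norm at most $(\max\tau_j)^{1/2}(\sum\tau_j)^{(k-1)/2}$. H\"older's inequality completes the proof. \hfill$\square$

\medskip
The upper bounds use random signs, as in \cite{BK}, \cite{Bo} and \cite{Ba2}. We replace the usual net by a random rounding in the spirit of Maurey's empirical method, so that only the logarithm of the dimension enters. For signs $\epsilon_A=\pm1$ put
\[
F(w)=\sum_{A\subset\{1,\ldots,N\}}\epsilon_A\prod_{j\in A}w_j,\qquad \Pi(w)=\prod_j(1+|w_j|^2)^{1/2}.
\]

\begin{lem}
Let $\Phi\ge1$.

(a) For some signs, $|F(w)|\le C\Phi\sqrt{\log16N}\;\Pi(w)$ whenever $\sum|w_j|\le\Phi$.

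(b) Let $\delta=(\Phi^3\log16N)^{-1}$. For some signs, $|F(w)|\le C\Phi\exp\big(\sum_{|w_j|>\delta}|w_j|\big)$ whenever $\sum|w_j|\le\Phi$.
\end{lem}

\paragraph{Proof.} In (a) put $\delta=1/\Phi$. For $y\in(\delta\mathbf Z[i])^N$ let $\ell(y)=\sum(|\operatorname{Re}y_j|+|\operatorname{Im}y_j|)/\delta$. At most $(4N)^\ell$ points have $\ell(y)=\ell$.

Given $w$, round the real and imaginary parts of its coordinates, independently and without bias, to neighbouring multiples of $\delta$. Call the result $\tilde w$. Every polynomial that is affine in each variable has at $w$ the mean of its values at $\tilde w$. Also $\E|\tilde w_j|^2\le|w_j|^2+2\delta|w_j|$, and $\delta\Phi\le1$. Finally, $\ell(\tilde w)$ is a nonnegative constant plus a sum of independent Bernoulli variables, and its mean is at most $2\Phi/\delta$. Hence
\[
\E\,\Pi(\tilde w)^2\le e^2\Pi(w)^2,\qquad \E\,\ell(\tilde w)^3\le C(\Phi/\delta)^3. \tag{6}
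\]

(a) For independent random signs, Hoeffding's inequality shows that $|F(y)|>t\,\Pi(y)$ has probability at most $4e^{-t^2/4}$. By the union bound, some signs satisfy
\[
|F(y)|\le2\sqrt{(\ell(y)+1)\log16N}\;\Pi(y)
\]
at all lattice points. Now apply (6) and the Cauchy--Schwarz inequality to $F(w)=\E F(\tilde w)$.

(b) For a set $Y$ of indices, let $F_Y$ be the part of $F$ with $|A\setminus Y|\ge2$. The variance of $F_Y(y)$ is at most $\Pi(y)^2(\sum_{j\notin Y}|y_j|^2)^2$. There are at most $(N+1)^{\Phi/\delta}$ sets with $|Y|\le\Phi/\delta$. So for some signs, all these $Y$ and all lattice points satisfy
\[
|F_Y(y)|\le C\sqrt{(\ell(y)+\Phi/\delta)\log16N}\;\Pi(y)\sum_{j\notin Y}|y_j|^2 .
\]
Given $w$, take $Y=\{j:|w_j|>\delta\}$ and put $h=\sum_Y|w_j|$. Then $\sum_{j\notin Y}|\tilde w_j|^2\le\delta^2\ell(\tilde w)$ and $\Pi(w)\le2e^h$. By (6),
\[
|F_Y(w)|\le C\delta^2(\Phi/\delta)^{3/2}\sqrt{\log16N}\,e^h=Ce^h .
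\]
The triangle inequality gives $|F(w)-F_Y(w)|\le(1+\Phi)e^h$. \hfill$\square$

\begin{lem}
Let $T$ be a nonempty set of indices with $p_j>1$. Let $t_j>0$ for $j\in T$, let $\Sigma=\sum_Tt_j$, and let $0<S\le\Sigma$. Put $b_j=\gamma_j$ if $p_j\le2$, and $b_j=t_j^{1/2-1/p_j}$ if $p_j>2$. Put $\kappa_j=(\frac12-\frac1{p_j})_+t_j$. Suppose that $0<\theta\le1$ and $(\theta b_j)^{p_j'}\le t_j$ on $T$. Then, for some signs, the polynomial
\[
f(z)=\sum_{A\subset T}\epsilon_A\prod_{j\in A}b_j(p_jS)^{1/p_j}z_j
\]
satisfies
\[
\log\sup_D|f|\le S+\sum_T\kappa_j+\log\frac1\theta+\log(1+2\Sigma)+\log\log(16|T|)+C. \tag{7}
\]
\end{lem}

\paragraph{Proof.} For $z\in D$ put $y_j=(p_jS)^{1/p_j}|z_j|$, so that $\sum y_j^{p_j}/p_j\le S$. We have
\[
\tfrac12\log(1+b_j^2y_j^2)\le y_j^{p_j}/p_j+\kappa_j ,
\]
by (2) if $p_j\le2$ and by Young's inequality if $p_j>2$. Young's inequality also gives $\theta\sum b_jy_j\le S+\Sigma\le2\Sigma$. Apply Lemma 4(a) with $\Phi=(1+2\Sigma)/\theta$. \hfill$\square$

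\paragraph{Proof of Theorem 4.} \emph{The lower bound.} Let $\rho_1\le\rho$ be small enough in terms of $\ep$. Put $L=\log(1/\rho_1)$ and $r=\rho_1/(1+\ep)^2$. We show that $K(D)\ge e^{-\ep}r$. Since $I(\rho_1)\le L$ and all $q_j\ge2$,
\[
I((1+\ep)r)\le(1-\ep)L. \tag{8}
\]

Fix $x\in D$ with positive coordinates. If $p_j<1$, concavity gives $|z_j|^{p_j}\le(1-p_j)x_j^{p_j}+p_jx_j^{p_j-1}|z_j|$. So $x$ lies in a subdomain of $D$ that, after rescaling the variables, is the ellipsoid with exponents $\max(p_j,1)$. This change does not affect $I$. We may therefore assume that all $p_j\ge1$.

Take $P$ as in Lemma 1. Only the values $S\le m+1$ occur. Fix one of them, and write $Q=\sum a_\alpha\zeta^\alpha$ for $Q_S$ and $y$ for $y_S$. Use the weights $\omega_j(i)=(ry_j)^i$, and choose the radii as follows. In each case we bound the price multiplied by $e^{-y_j^{p_j}/p_j}$.
\begin{itemize}
\item If $p_j>2$, take the fixed radius $y_j$. The result is $(1-r^2)^{-1/2}\le\exp((1+\ep)^2r^2/2)$.
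\item If $p_j\le2$ and $y_j>1$, take the fixed radius $y_j/2$. The result is at most $e^{-1/4}(1-4r^2)^{-1/2}\le1$.
\item If $p_j\le2$ and $y_j\le1$, use Lemma 2(b). The result is at most $\exp((1+\ep)\gamma_jry_j-y_j^{p_j}/p_j)$. This is at most $\exp(((1+\ep)\gamma_jr)^{q_j}/q_j)$ for $p_j>1$, and at most $1$ for $p_j=1$.
\end{itemize}
By (8),
\[
e^{-\Psi(y)}\,\E[Ue^{\Psi(R)}]\le e^{(1-\ep)L}. \tag{9}
\]

Consider first the monomials that contain a variable with $p_j\le2$. Apply Lemma 2(a) to each $\partial_jQ$, and then Lemma 3(a) with $\eta_j=y_j/(2S)$ for $p_j\le2$. The contribution of these monomials to $\sum|a_\alpha|(ry)^\alpha$ is at most
\[
r\,\E\Big[U\sum_{p_j\le2}y_j\|\partial_jQ\|_R\Big]\le Cm^2r\,\E[Ue^{\Psi(R)}].
\]

For the other monomials, put $k=\lceil1/\ep\rceil$ and $k_1=\min(k,m)$. Write each $\alpha$ as $\beta+\beta'$ with $|\beta|=k_1$. The coefficient of $\zeta^{\beta'}$ in $\partial^\beta Q/\beta!$ has modulus at least $|a_\alpha|$. Apply Lemma 2(a), and then Lemma 3(b) with $V=\{j:p_j>2\}$ and $w_j=ry_j$. Here $\tau_j=r^2$ and $\sum_V\tau_j\le2I(r)\le2L$. So these monomials contribute at most $C_km^ke^{m/2k}rL^{k/2}\,\E[Ue^{\Psi(R)}]$.

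Since $r\le e^{-L}$, (5) and (9) give
\[
\sum_{|\alpha|=m}|c_\alpha|(rx)^\alpha\le C_km^{k+3}e^{\ep m/2}L^{k/2}e^{-\ep L}.
\]
After multiplication by $e^{-\ep m}$, the sum over $m\ge1$ is at most $1/2$ if $L$ is large. Thus $K(D)\ge e^{-\ep}r$.

\emph{The upper bound.} Let $\rho$ be small in terms of $\ep$, and put $L=\log(1/\rho)$. Suppose that $K(D)\ge r:=(1+\ep)\rho$. For an integer $M\ge3$, let $T=\{j:p_j>1,\ q_j\le M\}$, and let $X_M$ be the part of $I(r)$ coming from $T$.

If $T$ is nonempty, apply Lemma 5 with
\[
t_j=(\gamma_jr)^{q_j},\qquad S=\sum_T\frac{t_j}{p_j},\qquad \theta=r .
\]
Here $(\theta b_j)^{p_j'}=t_j$, and $rb_jt_j^{1/p_j}=t_j$. Let $x_j=(t_j/(p_jS))^{1/p_j}$ on $T$, and $x_j=0$ elsewhere. Then $W(x)=1$, and the sum of the moduli of the terms of $f$ at $rx$ is $\prod_T(1+t_j)$.

Since $t_j-t_j/p_j-\kappa_j=t_j/q_j$ and $q_jt_j\le Cr$, we have
\[
\sum_T\log(1+t_j)-S-\sum_T\kappa_j\ge(1-Cr)X_M .
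\]
Also $\Sigma\le MX_M$ and $|T|\le MX_Mr^{-M}$. So (1) and (7) give
\[
(1-Cr)X_M\le L+C\log(2+X_M)+C\log M+C\log L .
\]
Consequently $X_M\le(1+\ep)L+C_\ep\log M$ for every $M\ge3$.

Put $\mu=(1+\ep)^{-1}$. The $j$-th term of $I(\rho)$ is $\mu^{q_j}$ times that of $I(r)$, and $\mu^{q_j}\le\sum_{M\ge\max(3,q_j)}(\mu^{M-1}-\mu^M)$. Therefore
\[
L=I(\rho)\le\sum_{M\ge3}(\mu^{M-1}-\mu^M)X_M\le\frac L{1+\ep}+C_\ep .
\]
This is false for large $L$. Hence $K(D)<(1+\ep)\rho$.

The two bounds prove the limit relation. For the uniform estimate fix $\ep=1/20$, and let $\rho_0$ be a threshold below which both arguments apply. Take $\rho_1=\min(\rho,\rho_0)$ in the lower bound. For $\rho>\rho_0$, use $K\le1/3$ as the upper bound. \hfill$\square$

\paragraph{Proof of Theorem 5.} The case $l=n$ of (4) gives
\[
n\sigma^2\le4\big(1+\log(1/\sigma)\big). \tag{10}
\]
So if $\sigma$ is bounded below, then $n$ is bounded, and the uniform estimate follows from $1/(3n)\le B\le1/3$. We may thus assume that $\sigma$ is small in terms of $\ep$. Under the hypothesis of the limit relation, (10) shows that
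\[
\sigma\to0,\qquad g_1\log(1/\sigma)/\log\log(1/\sigma)\to\infty. \tag{11}
\]

For a given $r$ and $p_j>1$ we write
\[
w_j=re^{-1/p_j},\qquad t_j=\gamma_jw_j\ \ (p_j\le2),\qquad t_j=w_j^{s_j}\ \ (p_j>2).
\]
With $b_j$ and $\kappa_j$ as in Lemma 5, one checks that $b_jw_j=t_j$ and $t_j-\kappa_j=\lambda_jr^{s_j}$.

\emph{The lower bound.} Put $L=\log(1/\sigma)$ and $r=\sigma/(1+\ep)^2$, and fix an integer $k\ge1$. Call an index $j$ \emph{low} if $g_jL<1$. By (4) there are at most $8/\sigma$ low indices. All other indices have $p_j>1$. Give them the weights
\[
\omega_j(1)=w_j,\qquad \omega_j(2)=2^{2/p_j}w_j^2,\qquad \omega_j(i)=0\quad(i\ge3).
\]
Divide these indices into \emph{groups}: two indices are in the same group if they have the same $\lfloor g_jL\rfloor$, and if their exponents are both at most $2$ or both greater than $2$.

\emph{Step 1.} Let $Q=\sum a_\alpha\zeta^\alpha$ be homogeneous of degree $m\ge1$ in the variables that are not low, with $|Q|\le e^\Psi$. We claim that
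\[
\sum_\alpha|a_\alpha|\omega(\alpha)\le C_km^ke^{m/2k}\Delta,\qquad \Delta=\sum_G\Delta_G. \tag{12}
\]
Here $G$ runs over the groups. If $l$ is the last index of $G$, then
\[
\Delta_G=
\begin{cases}
L^{3k}e^{-\ep g_lL/2}, & p_l>2,\\
L^{2k-2}(1+g_lL)e^{-\ep g_lL/2}, & p_l\le2 .
\end{cases}
\]

For a given $G$ we use modified weights $\omega^G$ and the following radii.
\begin{itemize}
\item For $j\le l$, keep $\omega_j$. If $p_j\le2$, use Lemma 2(b). If $p_j>2$, take the fixed radius $t_j^{1/p_j}$; then $(w_j/R_j)^2=t_j$, and the price is at most $e^{t_j/p_j}(1+t_j+4t_j^2)^{1/2}$. In both cases the price is at most $\exp((1+\ep)\lambda_jr^{s_j})$.
\item For $j>l$ with $p_j>2$, take the weight $L^{-2i}\omega_j(i)$ and the fixed radius $t_j^{1/p_j}/L$. The price is at most $e^{Ct_j/L}$.
\item For $j>l$ with $p_j\le2$, take the weight $(1,0,0,\ldots)$.
\end{itemize}
By (4), $\sum t_j\le4L$ and $(1+\ep)J_l(r)\le(1+g_lL)/(1+\ep)$. Hence
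\[
\E[Ue^{\Psi(R)}]\le Ce^{(1-\ep/2)g_lL}. \tag{13}
\]
Note also that $r^{g_j}\le e^{1-g_lL}$ for $j\ge\min G$.

Only monomials with all $\alpha_j\le2$ matter in (12). Let $h$ be the degree of $\zeta^\alpha$ in the variables with $p_j>2$. There are two cases.

Suppose that $h\ge k$ or $h=m$. Put $k_1=\min(k,m)$. List the variables of $\zeta^\alpha$ with multiplicity, in decreasing order of index. Let $\zeta^\beta$ be the product of the first $k_1$ of them, and assign $\alpha$ to the group $G$ of the $k_1$-th. Then $\alpha-\beta$ is supported in $j\le l$, and $\omega(\alpha)\le4^kw^\beta\omega^G(\alpha-\beta)$. Apply Lemma 2(a) to $\partial^\beta Q/\beta!$, and then Lemma 3(b) with $V=\{j\ge\min G\}$. On $V$ we have $\tau_j\le L^2t_j\le L^2r^{2g_j}$. So $(\max\tau_j)^{1/2}\le eLe^{-g_lL}$ and $\sum\tau_j\le4L^3$. By (13), the monomials assigned to $G$ contribute at most $C_km^ke^{m/2k}\Delta_G$.

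Otherwise $h\le k-1$, and $\zeta^\alpha$ contains a variable with $p_j\le2$. Let $j$ be the largest such index, and assign $\alpha$ to the group $G$ of $j$. Then $\omega(\alpha)\le4w_jL^{2k-2}\omega^G(\alpha-e_j)$. Apply Lemma 2(a) to $\partial_jQ$, and then Lemma 3(a) with $\eta_j=|G|^{-1/p_j}$ on $G$. By (4), $|G|\le4(1+g_lL)/r$, and so
\[
w_j/\eta_j\le4(1+g_lL)r^{g_j}\le C(1+g_lL)e^{-g_lL}.
\]
By (13), these monomials contribute at most $Cm\Delta_G$. This proves (12).

\emph{Step 2.} Take $P$ and $Q_S$ as in Lemma 1. Write $\alpha=\alpha'+\alpha''$, where $\alpha''$ consists of the entries with low index and the entries that are at least $3$.

Fix $\alpha''$. Then $\langle\alpha\rangle$ varies in an interval of length at most $m$, so at most $m+3$ values of $S$ matter. For each of them, regard $Q_S$ as a polynomial in the variables that are low or belong to $\operatorname{supp}\alpha''$, and take the coefficient of $\zeta^{\alpha''}$. Multiply this coefficient by $\prod(\alpha_j''/e)^{\alpha''_j/p_j}$. By Cauchy's inequality, the result is a homogeneous polynomial in the remaining variables that is bounded by $e^\Psi$. Either (12) applies to it, or it is a constant of modulus at most $1$ and $\alpha''\ne0$.

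Since $\omega(\alpha')=r^{|\alpha'|}\prod(\alpha'_j/e)^{\alpha'_j/p_j}$, (5) gives
\[
\sum_{|\alpha|=m}|c_\alpha|d_\alpha r^m\le C_km^{k+1}e^{m/2k}\,(Z\Delta+Z-1),\qquad
Z=\sum_{\alpha''}r^{|\alpha''|}. \tag{14}
\]
If there are $n_0$ low indices, then $Z\le(1-r)^{-n_0}(1+2r^3)^n$. By (10), $Z\le C$ always, and $Z\to1$ as $\sigma\to0$ when $n_0=0$.

Take $\ep=1/20$ and $k=1$. Each value of $\lfloor g_lL\rfloor$ belongs to at most two groups, and $g_l>1/2$ when $p_l>2$. So $\Delta\le C$. The right side of (14) is then at most $C^m$, which yields $B(D)\ge c\sigma$.

Under (11), take $k=\lceil1/\ep\rceil$. Eventually $n_0=0$, and $\Delta\to0$. Multiplying (14) by $e^{-\ep m}$ and summing over $m$, we obtain $B(D)\ge e^{-\ep}(1+\ep)^{-2}\sigma$ for large $n$.

\emph{The upper bound.} Let $r\le B(D)$ be smaller than a suitable absolute constant, and now put $L=\log(1/r)$. The function $\sum_{p_j\le1}z_j$ is bounded by $1$ in $D$. So at most $1/r$ of the exponents satisfy $p_j\le1$.

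Fix $l$ with $p_l>1$. Let $T=\{j\le l:p_j>1\}$ and $X=\sum_T\lambda_jr^{s_j}$. Apply Lemma 5 with the numbers $t_j$ above and with
\[
S=\sum_T\frac{t_j}{(1+t_j)p_j},\qquad\theta=\frac{r^{g_l}}9 .
\]
Its hypothesis holds: for $p_j\le2$ we have $(\theta b_j)^{p_j'}\le r/9\le t_j$, and for $p_j>2$ we have $\theta\le t_j^{1/2}$.

For $A\subset T$ put $S_A=\sum_A1/p_j$, and let $d_A$ be the supremum of $\prod_A|z_j|$ in $D$. Lagrange multipliers give $d_A=\prod_A(p_jS_A)^{-1/p_j}$. By $\log u\le u-1$,
\[
d_A\ge e^{S-(S_A-S)^2/S}\prod_{j\in A}(ep_jS)^{-1/p_j}.
\]
Since $b_jw_j=t_j$, the second sum in (1) for $f$ is at least $\sum_Ae^{S-(S_A-S)^2/S}\prod_At_j$.

Choose $A$ with probability proportional to $\prod_At_j$. Then $S_A$ has mean $S$ and variance at most $S$. By Jensen's inequality, the last sum is at least $e^{S-1}\prod_T(1+t_j)$. Compare this with (7), using $t_j\le3r$, $\Sigma\le2X$ and $|T|\le4X/r^2$. We get
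\[
(1-Cr)X\le g_lL+C\log(2+X)+C\log L. \tag{15}
\]

Assume (11), and suppose that $B(D)\ge r=(1+\ep)\sigma$. For some $l$, (4) is an equality at $\sigma$. Then $X=J_l(r)\ge(1+\ep)g_lL$, which contradicts (15) for large $n$. This completes the proof of the limit relation.

For the uniform estimate it suffices to prove, for every $l$ with $p_l>1$, that
\[
X\le C(1+g_lL). \tag{16}
\]
Indeed, then $J_l(r)\le C(1+g_lL)$ for all $l$. So $r/C$ satisfies (4), that is, $r\le C\sigma$. As $\sigma$ is small, this gives $B(D)\le C\sigma$.

If $g_l\ge L^{-1/2}$, then (16) follows from (15). So let $g=g_l<L^{-1/2}$. Then $p_l\le2$ and $X\le3|T|r$. Put $m=\lceil1+gL\rceil$, and suppose that $T$ contains $N=\lceil C_1m/r\rceil$ indices. The absolute constant $C_1\ge1$ will be chosen below, and $L$ is taken large in terms of $C_1$.

On these $N$ variables, every $z\in D$ satisfies $\sum|z_j|^{p_l}\le1$. Therefore
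\[
\sum|mz_j|\le mN^g\le\Phi:=2me^m .
\]
Take $F$ and $\delta$ from Lemma 4(b). We have $\log(m/\delta)\le C(m+\log L)$ and $gm\le3$. Since $p_l-1\le2g$,
\[
\sum_{|mz_j|>\delta}|mz_j|\le m(m/\delta)^{2g}\le Cm .
\]
Thus $|F(mz)|\le C_2^m$ in $D$, where $C_2$ does not depend on $C_1$.

On the other hand, $d_A\ge m^{-m}$ when $|A|=m$. So the terms of degree $m$ contribute at least $\binom Nmr^m\ge C_1^m$ to the second sum in (1). This is impossible if $C_1>C_2$. Hence $|T|\le C_1m/r$, and (16) follows. \hfill$\square$

\section{Final Remarks}

\paragraph{Remark 2.} Let $p_1,p_2,\ldots$ be an infinite sequence of exponents. By Theorem 4, the Bohr radii of the corresponding finite-dimensional ellipsoids are bounded away from $0$ if and only if $\sum_{p_j>1}r^{q_j}<\infty$ for some $r>0$.

\paragraph{Remark 3.} The limit relation in Theorem 5 needs some hypothesis on $p_1$. For the hypercone $\sigma=1/n$, whereas Aizenberg \cite{A} showed that $nB(D_1^n)<0.45$.

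\paragraph{Remark 4.} The proofs use (BH) only in degrees bounded in terms of $\ep$. No information about the growth of the constants $C_k$ is required.

\paragraph{Remark 5.} The results give no exact value of either radius in a fixed dimension. In particular they do not decide whether $K(D_1^n)=1/3$. They also do not cover general Reinhardt domains, because Lemma 1 depends on the dilations $z_j\mapsto t^{1/p_j}z_j$, which multiply the defining function of $D$ by $t$.

\end{document}
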